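\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{facts}{Facts}

\begin{document}
\title[Regular representations with prescribed generators]{Graphical regular representations with prescribed generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a prescribed subset $X$ of a group $R$ of order $n$ contains the connection set of a digraphical or graphical regular representation (DRR or GRR). If $X$ still generates $R$ after the deletion of any $c(\log n)^5$ elements, where $c$ is an absolute constant, then almost all subsets of $X$ give DRRs. The same holds for GRRs when generation is replaced by the absence of extra colour-preserving automorphisms. Nothing is assumed about the density of $X$ or about short cycles. Both results follow from one estimate for random digraphs invariant under an arbitrary permutation group, with arbitrary independent inclusion probabilities.

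We deduce that every non-identity conjugacy class of a large simple group of Lie type, together with its inverse class, contains the connection set of a GRR. We also deduce that the conjectures of Du, Feng and Spiga on bipartite DRRs and GRRs hold for all sufficiently large groups, already at polylogarithmic valency.
\end{abstract}

\maketitle

\section{Introduction}
Given a finite group $R$ and a subset $S$ of $R$, the \emph{Cayley digraph} $\Cay(R,S)$ has vertex set $R$ and arcs $(v,xv)$, for $v\in R$ and $x\in S$. It is a graph when $S=S^{-1}$. We regard $R$ as a subgroup of $\Aut(\Cay(R,S))$ through right multiplication. If there are no other automorphisms, the digraph is a \emph{digraphical regular representation} (DRR) of $R$. An undirected DRR is a \emph{graphical regular representation} (GRR).

The groups with a DRR were determined by Babai~\cite{Babai}, and the classification for GRRs was completed by Godsil~\cite{Godsil}. The conjectures in~\cite{BG} that almost all connection sets work were proved by Morris and Spiga~\cite{MS} for digraphs and by Xia and Zheng~\cite{XZ} for graphs. In these theorems the connection set is drawn uniformly from the whole of $R$, and the proportion of exceptions is bounded by $2^{-cn^{0.499}/(\log n)^3}$, where $n=|R|$. Gan, Spiga and Xia~\cite{GSX} have obtained analogues for semiregular actions.

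Much less is known when $S$ must lie in a prescribed set $X$. Du, Feng and Spiga~\cite{DFS} proposed the case $X=R\setminus M$, with $|R:M|=2$, as a test for the methods of the subject. The classical constructions recognise the generators from the edges inside a neighbourhood, and a bipartite graph has no such edges. They conjectured that, with finitely many listed exceptions, a bipartite DRR always exists, and a bipartite GRR exists unless a non-identity automorphism of $R$ fixes or inverts each element of $R\setminus M$. They proved the first statement when $M$ is abelian. A general set $X$ may offer even less local information: it can be very small, and $\Cay(R,X)$ can look like a tree around every vertex.

In this paper we treat arbitrary sets $X$. There is an evident necessary condition. Give the edge $\{v,xv\}$ the colour $\{x,x^{-1}\}$. A colour-preserving automorphism of $\Cay(R,X)$, in the sense of~\cite{HKMM}, is an automorphism of every graph $\Cay(R,S)$ with $S\subseteq X$. Hence, if $X$ contains the connection set of a GRR, all such automorphisms lie in $R$. We show that this condition is sufficient as soon as it survives the deletion of polylogarithmically many colours.

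The proof works for all permutation groups. Let $H\le\Sym(\Omega)$, where $\Omega$ is a finite set with at least two points, and identify a digraph on $\Omega$ with its set of arcs. Let $\mathcal C$ be a family of pairwise disjoint $H$-invariant digraphs, called \emph{colours}, and let $\Gamma_0$ be an $H$-invariant digraph disjoint from all of them. Form a random digraph $\Gamma$ by adding to $\Gamma_0$ each colour $C$, independently, with probability $p_C$. Set
\[
w(C):=\min\{p_C,1-p_C\},\qquad
\kappa:=\min_{g\in\Sym(\Omega)\setminus H}\ \sum_{C\in\mathcal C,\ C^g\ne C}w(C).
\]
Throughout, $c_1$ and $c_2$ are suitable positive absolute constants and logarithms are to base $2$.

\begin{theorem}\label{t:main}
Suppose that $H$ has $m$ orbits and that all in- and out-valencies of each colour are at most $s$, where $s\ge1$. Put $\ell:=\log(m|H|)$. Then
\[
\PP(\Aut(\Gamma)\ne H)\le\exp\left(c_1m(\ell^5+s\ell^3)-\frac{c_2\kappa}{\log(2s)}\right).
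\]
If $\Gamma_0$ is empty and every $p_C\le1/2$, then this probability is at least $4^{-\kappa}$.
\end{theorem}

For Cayley digraphs this is a form of the Babai--Godsil conjecture for every product measure.

\begin{corollary}\label{c:DRR}
Let $R$ be a group of order $n\ge2$, and let $S$ contain each $x\in R$ independently with probability $p_x$. The probability that $\Cay(R,S)$ is not a DRR is at most
\[
\exp\Big(c_1(\log n)^5-c_2\min_{L<R}\sum_{x\in R\setminus L}\min\{p_x,1-p_x\}\Big),
\]
where $L$ runs over the proper subgroups of $R$. In particular, there is an absolute constant $c$ with the following property. If $X\subseteq R$ still generates $R$ after the deletion of any set of at most $c(\log n)^5$ elements, then all but a proportion $\exp(-(\log n)^5)$ of the subsets of $X$ give DRRs.
\end{corollary}

\begin{corollary}\label{c:GRR}
Let $R$ be a group of order $n\ge3$ and let $X=X^{-1}\subseteq R\setminus\{1\}$. Let $k$ be the least number of colours whose deletion from $\Cay(R,X)$ leaves a graph with a colour-preserving automorphism outside $R$. The proportion of inverse-closed subsets of $X$ that do not give a GRR lies between
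\[
2^{-k}\qquad\text{and}\qquad\exp\big(c_1(\log n)^5-c_2k\big).
\]
\end{corollary}

The representations obtained are spanning subgraphs of $\Cay(R,X)$, so they inherit any lower bound on its girth and any homomorphism to another graph. For $X=R\setminus\{1\}$ we recover the main theorems of~\cite{MS,XZ} with error $2^{-cn}$. Indeed, Spiga~\cite{Spiga} has shown that in this case $k\ge n/96$, unless $R$ is abelian of exponent greater than $2$ or generalised dicyclic. We work out two further choices of $X$. The first can be very sparse.

\begin{theorem}\label{t:simple}
Let $R$ be a sufficiently large finite simple group of Lie type, and let $X$ be a non-empty inverse-closed union of non-identity conjugacy classes of $R$. All but a proportion $\exp(-c_2|X|/\log|R|)$ of the inverse-closed subsets of $X$ give GRRs.
\end{theorem}

For example, $R$ has a GRR all of whose generators have any prescribed element order greater than $1$ occurring in $R$. The second choice is that of~\cite{DFS}.

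\begin{theorem}\label{t:bip}
Let $M$ be a subgroup of index $2$ in a group $R$ of order $n$, and let $0<p\le1/2$. Each of the following statements holds with probability at least $1-\exp(c_1(\log n)^5-c_2pn)$.
\begin{enumerate}
\item If $S$ contains each element of $R\setminus M$ independently with probability $p$, then $\Cay(R,S)$ is a DRR.
\item Suppose that no non-identity automorphism of $R$ fixes or inverts each element of $R\setminus M$. If $S$ contains each set $\{x,x^{-1}\}\subseteq R\setminus M$ independently with probability $p$, then $\Cay(R,S)$ is a GRR.
\end{enumerate}
\end{theorem}

Thus~\cite[Conjectures~1.2 and~1.6]{DFS} hold for all sufficiently large groups. We do not verify their lists of small exceptions.

\subsection{General comments}

\begin{notation}
We write $\Z(G)$ for the centre of $G$, $G'$ for its derived subgroup and $\C_G(K)$ for a centraliser. A \emph{minimal overgroup} of $H\le\Sym(\Omega)$ is a subgroup of $\Sym(\Omega)$ in which $H$ is maximal. The constants implied by $O(\cdot)$ are absolute.
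\end{notation}

\begin{remark}
The reduction to minimal overgroups, and the use of Lubotzky's theorem to count the small ones, come from Morris and Spiga~\cite{MS}. Leemann and de la Salle~\cite{LS} also separate the recovery of the colours from the study of colour-preserving automorphisms. They recover the colours by adding generators that create triangles. Replacing a normal subgroup by a larger group defined by conditions on pairs of orbits is a form of Wielandt's $2$-closure, and is used by Su and Xia~\cite{SX} in their proof of the McKay--Praeger conjecture. For a small set $X$ we can afford only quasi-polynomially many cases. The main new steps that achieve this are Lemmas~\ref{l:closure} and~\ref{l:periodic}.
\end{remark}

\begin{remark}
We do not expect the exponent $5$ to be optimal. However, $(\log n)^5$ cannot be replaced by $o(\log n)$ in Corollary~\ref{c:DRR}. If $R$ is elementary abelian of order $n=2^d$ and every $p_x=d/(2n)$, then the minimum there is $d/4$, while almost surely $|S|<d$ and $\Cay(R,S)$ is disconnected.
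\end{remark}

We use the following known results. The second and third depend on the classification of finite simple groups. Let $\lambda\ge1$.

\begin{facts}\leavevmode
\begin{enumerate}
\item\label{f:1} A group of order at most $2^\lambda$ is generated by at most $\lambda$ elements. It has at most $2^{\lambda^2}$ subgroups and at most $2^{\lambda^2}$ automorphisms.
\item\label{f:2} There are $2^{O(d\lambda^2)}$ isomorphism classes of $d$-generated groups of order at most $2^\lambda$, see~\cite{Lub}.
\item\label{f:3} There are at most two simple groups of each order. If $T$ is non-abelian simple with universal cover $Q$, then $\Aut(Q)\cong\Aut(T)$, and $|Q|,|\Aut(Q)|\le|T|^2$. If $T$ is not alternating and has a proper subgroup of index at most $2^\lambda$, then $|T|=2^{O(\lambda^2)}$, see~\cite{Maroti}.
\item\label{f:4} If $d>10\lambda$, a subgroup of index at most $2^\lambda$ in $\Alt(d)$ lies between the pointwise and the setwise stabiliser of a set of at most $\lambda$ points. This follows from~\cite[Theorem~5.2A]{DM}.
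\end{enumerate}
\end{facts}

\section{A route to the proof of Theorem~\ref{t:main} and Corollaries~\ref{c:DRR} and~\ref{c:GRR}}

We keep the notation of Theorem~\ref{t:main} and put $n:=|\Omega|$. Note that $\ell\ge1$ and that $m$, $n$ and $|H|$ are at most $2^\ell$.

\begin{lemma}\label{l:types}
Every minimal overgroup $G$ of $H$ satisfies one of the following.
\begin{enumerate}
\item[(I)] $|G|\le2^{3\ell^2}$.
\item[(II)] $G=NH$, where $N\unlhd G$ is perfect and $N/\Z(N)$ is a non-abelian chief factor of $G$.
\item[(III)] $G=NH$, where $N\unlhd G$ is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the core of $H$ in $G$. If $\C_G(K)\le H$, then $|G|\le|H||\Aut(K)|$ and (I) holds. Otherwise choose $N\unlhd G$ minimal subject to $N\le\C_G(K)$ and $N\nleq H$. Then $G=NH$, and we may assume that $N$ is non-abelian.

Put $Z:=N\cap K$, a central subgroup of $N$. By minimality, each normal subgroup of $G$ properly contained in $N$ lies in $Z$. Hence $Z=\Z(N)$, the group $N/Z$ is a chief factor of $G$, and either $N'=N$ or $N'\le Z$. The first possibility gives (II).

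Suppose that $N'\le Z$. Since $|Z|\le2^\ell$, there are at most $\ell$ irreducible constituents $\chi_i$ of the permutation character of $N$ such that $Z\cap\bigcap_i\ker\chi_i=1$. Let $Z_i/\ker\chi_i$ be the centre of $N/\ker\chi_i$. As $N/Z_i$ is abelian, $|N:Z_i|=\chi_i(1)^2\le n^2$ by~\cite[Theorem~2.31]{Isaacs}. If $x\in\bigcap_iZ_i$, then $[x,N]\le Z\cap\bigcap_i\ker\chi_i=1$, and so $x\in Z$. Therefore $|G|\le|N:Z||H|\le n^{2\ell}|H|$, and (I) holds.
\end{proof}

\begin{lemma}\label{l:count}\leavevmode
\begin{enumerate}
\item Let $\widetilde G$ be a finite group containing $H$ and having at most $f$ subgroups of index at most $n$. The action of $H$ on $\Omega$ extends to $\widetilde G$ in at most $(mnf)^m$ ways.
\item Let $Y\unlhd X$ be finite groups and let $J_0\le Y$ have index at most $n$. At most $(n|X:Y|)^{\log|X:Y|}$ subgroups $J$ of $X$ satisfy $J\cap Y=J_0$.
\end{enumerate}
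\end{lemma}
\begin{proof}
(1) Let $\omega_1,\ldots,\omega_m$ represent the $H$-orbits. For each $i$, record the least $j$ with $\omega_i\in\omega_j^{\widetilde G}$, the stabiliser of $\omega_j$, and the coset of that stabiliser which takes $\omega_j$ to $\omega_i$. Together with the action of $H$, this labels every point of $\Omega$ by a coset, and so determines the action.

(2) The group $J$ is generated by $J_0$ and $\lfloor\log|X:Y|\rfloor$ further elements. Only the $J_0$-cosets of these elements matter, and $|X:J_0|\le n|X:Y|$.
\end{proof}

\begin{lemma}\label{l:few}
There are $2^{O(m\ell^5)}$ minimal overgroups of $H$ of types \textup{(I)} and \textup{(II)}.
\end{lemma}
\begin{proof}
A minimal overgroup is generated by at most $\ell+1$ elements. For type (I), Fact~\eqref{f:2} gives $2^{O(\ell^5)}$ abstract groups. By Fact~\eqref{f:1}, each admits $2^{O(\ell^3)}$ embeddings of $H$ and has $2^{O(\ell^4)}$ subgroups. Now apply Lemma~\ref{l:count}(1).

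Let $G=NH$ have type (II), with $N/\Z(N)\cong T^t$ and $T$ simple. The group $H$ permutes the factors transitively, so $t\le2^\ell$. Let $Q$ be the universal cover of $T$. Then $Q^t=Q_1\times\cdots\times Q_t$ is the universal central extension of $N$, and the action of $H$ lifts to it. Thus $G$ is the image of an action of $\widetilde G:=Q^t\rtimes H$ on $\Omega$ extending that of $H$. By Lemma~\ref{l:count}(1), it suffices to prove the two claims below.

Since $Q_1$ acts non-trivially on $\Omega$, the group $T$ has a proper subgroup of index at most $n$. Call $T$ \emph{large} if $T=\Alt(d)$ with $d>10\ell$. In this case $d\le n$, $|Q|=2|T|$ and $\Aut(Q)=\Sym(d)$. Otherwise $|T|=2^{O(\ell^2)}$ by Fact~\eqref{f:3}. In total there are $2^{O(\ell^2)}$ choices for $T$.

\smallskip
\noindent\textsc{Claim 1: }Up to isomorphisms fixing $H$ pointwise, there are $2^{O(\ell^3)}$ groups $\widetilde G$.
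\smallskip

The group $\widetilde G$ is determined by $T$, the normaliser $H_0$ of $Q_1$ in $H$, and the homomorphism $H_0\to\Aut(Q)$, taken up to conjugacy. There are at most $2^{\ell^2}$ choices for $H_0$. If $T$ is not large, there are at most $|\Aut(Q)|^\ell=2^{O(\ell^3)}$ homomorphisms.

Let $T=\Alt(d)$ be large. It is enough to show that $H_0$ is transitive on the $d$ points, for then the homomorphism is determined up to conjugacy by a subgroup of $H_0$. Suppose that $H_0$ preserves a non-empty proper subset. Take the stabiliser of this subset in the first factor of $T^t$. Its $H$-conjugates lie one in each factor. Let $V$ be the preimage in $N$ of their product. Then $V$ is normalised by $H$ but not by $N$, so $VH\ne G$ and hence $V\le H$. This is impossible because $|V|\ge|\Alt(\lceil d/2\rceil)|>2^\ell$.

\smallskip
\noindent\textsc{Claim 2: }Each $\widetilde G$ has $2^{O(\ell^5)}$ subgroups of index at most $n$.
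\smallskip

By Lemma~\ref{l:count}(2), it suffices to count the subgroups $J$ of index at most $n$ in $Q^t$. Consider the action on the cosets of $J$. A minimal set of factors with transitive product has at most $\log n$ members. The product of the other factors centralises a transitive group, so its image is semiregular and has order at most $n$. Hence at most $\log n$ of these other factors act non-trivially. Thus $I:=\{i\mid Q_i\nleq J\}$ has at most $2\ell$ elements, and there are $2^{O(\ell^2)}$ choices for $I$.

We choose $Y_i\unlhd X_i\le Q_i$ such that $\prod_iY_i\le J\le\prod_iX_i$ and $|X_i:Y_i|=2^{O(\ell^2)}$. For $i\notin I$ take $X_i=Y_i=Q_i$. For $i\in I$ and $T$ not large take $X_i=Q_i$ and $Y_i=1$.

For $i\in I$ and $T$ large, apply Fact~\eqref{f:4} to the image of $J\cap Q_i$ in $\Alt(d)$, obtaining a set $\Delta_i$ of at most $\ell$ points. Let $X_i$ be the preimage of its setwise stabiliser, and let $Y_i$ be the derived subgroup of the preimage of its pointwise stabiliser. Then $Y_i\le J$ and $|X_i:Y_i|\le2\cdot|\Delta_i|!$. The complement of $\Delta_i$ is the only orbit of $J\cap Q_i$ of length greater than $d/2$. Since $J$ normalises $J\cap Q_i$, the $i$th projection of $J$ lies in $X_i$. There are $2^{O(\ell^3)}$ choices for all the sets $\Delta_i$.

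Finally, pass from $\prod_iY_i$ to $\prod_iX_i$ by enlarging one factor at a time. There are at most $2\ell$ steps. At each step Lemma~\ref{l:count}(2) leaves $2^{O(\ell^4)}$ choices for the intersection with $J$. This proves the claim.
\end{proof}

Overgroups of type (III) can be far more numerous, and we shall record only part of their structure. Let $N\le\Sym(\Omega)$ be abelian. It induces a regular group $W_B$ on each of its orbits $B$. For orbits $B,B'$, let $N(B,B')$ be the image of $N$ in $W_B\times W_{B'}$. If $u\in B$, the stabiliser $N_u$ induces on $B'$ a subgroup of $W_{B'}$ of order $|N(B,B')|/|B|$. We call the pair $(B,B')$, and the arcs in $B\times B'$, \emph{thin} for $N$ if
\[
|N(B,B')|\le2s\min\{|B|,|B'|\},
\]
and \emph{thick} otherwise.

\begin{lemma}\label{l:closure}
There is a family $\mathcal L$ of $2^{O(ms\ell^3)}$ abelian subgroups of $\Sym(\Omega)$ with the following property. Every abelian $N\le\Sym(\Omega)$ normalised by $H$ lies in some $L\in\mathcal L$ such that $L$ and $N$ have the same orbits on $\Omega$, the same thin arcs, and the same orbits on thin arcs.
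\end{lemma}
\begin{proof}
We first count the possibilities for $L_0:=\prod_BW_B$, where $B$ runs over the $N$-orbits. The group $H$ has at most $m$ orbits on the set of $N$-orbits. For a representative $B$ of each, record the setwise stabiliser $H_B$, the isomorphism type of $W_B$, and the action of $H_B$ on $B$ as a homomorphism into the holomorph of $W_B$. By Fact~\eqref{f:1}, there are $2^{O(\ell^3)}$ choices for each representative. These data determine the $H$-set $\Omega$, together with the groups $W_B$, up to isomorphism. An isomorphism of $H$-sets is determined by the images of $m$ points. So there are $2^{O(m\ell^3)}$ possibilities for $L_0$.

We now construct groups $L_0>L_1>\cdots$, all containing $N$ and normalised by $H$. Suppose that some pair $(B,B')$ is thin for $N$ and $L_i(B,B')\ne N(B,B')$. Let $L_{i+1}$ consist of the elements of $L_i$ whose image in $W_{B^h}\times W_{B'^h}$ lies in $N(B^h,B'^h)$ for every $h\in H$. This step is specified by the pair $(B,B')$ and a subgroup of $W_B\times W_{B'}$, so it can be made in $2^{O(\ell^2)}$ ways.

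When no such pair remains, the current group $L$ has the required properties: it agrees with $N$ on the pairs that are thin for $N$, and the other pairs are thick for $L$ because $L\ge N$. It therefore suffices to show that there are at most $8ms\ell$ steps.

Let $\mathcal X$ be the disjoint union of the character groups $\widehat W_B$, so that $|\mathcal X|=n$. Each member of $\mathcal X$ gives a character of $L_0$ by projection. For $\chi\in\mathcal X$, let $e_i(\chi)$ be the number of members of $\mathcal X$ that agree with $\chi$ on $L_i$. Put
\[
\Phi_i(B):=\frac1{|B|}\sum_{\chi\in\widehat W_B}\log e_i(\chi).
\]
This number lies between $0$ and $\ell$, does not decrease with $i$, and depends only on the $H$-orbit of $B$. We show that the step defined by $(B,B')$ increases $\Phi_i(B)$ or $\Phi_i(B')$ by at least $1/(8s)$, which gives the bound on the number of steps.

Let $\Lambda$ be the group of pairs $(\chi,\chi')\in\widehat W_B\times\widehat W_{B'}$ that agree on $N$. By duality and thinness,
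\[
|\Lambda|=\frac{|B||B'|}{|N(B,B')|}\ge\frac{\max\{|B|,|B'|\}}{2s}.
\]
Since $N$ maps onto both $W_B$ and $W_{B'}$, either coordinate of a pair in $\Lambda$ determines the other. All pairs in $\Lambda$ agree on $L_{i+1}$, whereas those that agree on $L_i$ form a proper subgroup. Each of the remaining pairs, of which there are at least $|\Lambda|/2$, satisfies
\[
e_{i+1}(\chi)=e_{i+1}(\chi')\ge e_i(\chi)+e_i(\chi').
\]
So $e_i$ at least doubles at $\chi$ or at $\chi'$. Consequently it at least doubles at $|\Lambda|/4$ or more members of one of $\widehat W_B$ and $\widehat W_{B'}$, as required.
\end{proof}

The next two lemmas use the following random set. Let $D_0,D_1,\ldots,D_k$ be pairwise disjoint subsets of a finite set $E$, with $D_1,\ldots,D_k$ non-empty. For $I\subseteq\{1,\ldots,k\}$ put $S_I:=D_0\cup\bigcup_{i\in I}D_i$, and choose $I$ uniformly at random.

\begin{lemma}\label{l:inv}
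Let a group $G$ act on $E$. If $j$ of the sets $D_1,\ldots,D_k$ are not $G$-invariant, then $S_I$ is $G$-invariant with probability at most $2^{-j/2}$.
\end{lemma}
\begin{proof}
Let $\xi_i\in\mathbb F_2$ indicate whether $i\in I$. If $D_i$ is not invariant, some point of $D_i$ is mapped outside $D_i$. Invariance of $S_I$ then forces $\xi_i$ to equal a specified constant or a specified other variable. These equations involve at least $j$ variables, and at most two each, so they have rank at least $j/2$.
\end{proof}

Suppose now that $E$ is an abelian group, written additively. Call a subset \emph{periodic} if its stabiliser under translation has order greater than $2s$. The point of the next bound is that it depends neither on $|E|$ nor on $D_0$.

\begin{lemma}\label{l:periodic}
Suppose that $|D_i|\le s$ for $1\le i\le k$. Then $S_I$ is periodic with probability at most $2^{-\gamma k}$, where $\gamma=c_0/\log(2s)$ and $0<c_0\le1/2$ is an absolute constant.
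\end{lemma}
\begin{proof}
We may assume that $k\ge1$. We prove two bounds.

Suppose that $1\notin I$ and that $S_I$ and $S_I\cup D_1$ are both periodic. Fix $x\in D_1$. Choose $u$ stabilising the first set and $v$ stabilising the second, with $x+u,x+v\notin D_1$. The expression $f(x)-f(x+u)-f(x+v)+f(x+u+v)$ vanishes when $f$ is the indicator function of either set. It therefore vanishes for their difference, the indicator function of $D_1$. But there its value is at least $1$. This contradiction shows that the probability is at most $1/2$.

Call $u\in E$ \emph{active} if it stabilises at most half of $D_1,\ldots,D_k$. Each of these sets is stabilised by at most $s$ elements. By averaging, every subgroup of order greater than $2s$ contains an active element. By Lemma~\ref{l:inv}, a given active element stabilises $S_I$ with probability at most $2^{-k/4}$.

We may assume that some set $S=S_{I_0}$ is periodic. Fix it, together with an active $u$ stabilising it. Put $D:=D_1\cup\cdots\cup D_k$ and $P:=D\cup(D+u)$. Let $S_I$ be periodic and let $v$ be an active element stabilising it. The set
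\[
S_I\mathbin\triangle(S_I+u)=(S_I\mathbin\triangle S)\mathbin\triangle\big((S_I\mathbin\triangle S)+u\big)
\]
is contained in $P$ and is stabilised by $v$. Either it is empty, and $u$ stabilises $S_I$, or $v\in P-P$. So every periodic $S_I$ is stabilised by an active element of $\{u\}\cup(P-P)$, and the probability is at most $(1+4s^2k^2)2^{-k/4}$.

The second bound is at most $2^{-k/8}$ once $k$ exceeds a suitable constant multiple of $\log(2s)$. For smaller $k$, use the first bound.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:main}$]
We generate $\Gamma$ in two rounds. First declare each colour $C$ \emph{free}, independently, with probability $2w(C)$, and let $F$ be the set of free colours. Then decide each free colour by a fair coin, and include any other colour exactly when $p_C>1/2$. This gives the correct distribution. If $\mathcal Y\subseteq\mathcal C$ has total weight at least $\kappa$ and $0<\delta\le1$, then
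\begin{equation}\label{e:mean}
\mathbb E\,2^{-\delta|F\cap\mathcal Y|}=\prod_{C\in\mathcal Y}\big(1-2w(C)(1-2^{-\delta})\big)\le e^{-\delta\kappa},
\end{equation}
because $1-2^{-\delta}\ge\delta/2$.

If $\Aut(\Gamma)\ne H$, then $\Aut(\Gamma)$ contains a minimal overgroup $G$ of $H$. For a fixed $G$, the colours that are not $G$-invariant have total weight at least $\kappa$. Lemma~\ref{l:inv} and~\eqref{e:mean} give $\PP(G\le\Aut(\Gamma))\le e^{-\kappa/2}$. By Lemma~\ref{l:few}, types (I) and (II) together contribute at most $2^{O(m\ell^5)}e^{-\kappa/2}$.

Suppose that $G=NH\le\Aut(\Gamma)$ has type (III), and let $L\in\mathcal L$ be given by Lemma~\ref{l:closure}. Note that $L\nleq H$. A \emph{star} of $L$ is a set of arcs $\{u\}\times B'$ or $B'\times\{u\}$, where $(B,B')$ is a thick pair of orbits, $|B|\le|B'|$ and $u\in B$. Every thick arc lies in a star. We identify a star with $B'$, and hence with the regular group $W_{B'}$ induced by $L$. The digraph $\Gamma$ has the following two properties, which refer only to $L$.
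\begin{enumerate}
\item[(a)] The set of thin arcs of $\Gamma$ is $L$-invariant.
\item[(b)] The intersection of $\Gamma$ with each star is periodic.
\end{enumerate}
Indeed, (a) follows from Lemma~\ref{l:closure}. Property (b) holds because $N_u$ preserves $\Gamma$ and induces on $B'$ a subgroup of $W_{B'}$ of order greater than $2s$.

Now fix any $L\in\mathcal L$ with $L\nleq H$. Let $\mathcal Y_1$ be the set of colours containing a thick arc, and let $\mathcal Y_2$ be the set of the other colours that are not $L$-invariant. Their union $\mathcal Y$ has total weight at least $\kappa$. Condition on $F$. By Lemma~\ref{l:inv}, applied to the set of thin arcs, (a) has probability at most $2^{-|F\cap\mathcal Y_2|/2}$.

For (b), order the stars and assign each colour in $F\cap\mathcal Y_1$ to the first star that it meets. A colour meets a star in at most $s$ arcs. The intersection of $\Gamma$ with a star depends only on the coins assigned to that star and to earlier ones. Tossing the coins in this order and applying Lemma~\ref{l:periodic} at each star, we see that (b) has probability at most $2^{-\gamma|F\cap\mathcal Y_1|}$.

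The smaller of these two bounds is at most $2^{-\gamma|F\cap\mathcal Y|/2}$. By~\eqref{e:mean}, type (III) contributes at most $|\mathcal L|e^{-\gamma\kappa/2}$. The upper bound follows.

For the lower bound, choose $g$ attaining $\kappa$. It is an automorphism of $\Gamma$ if no colour with $C^g\ne C$ is included. This event has probability at least $4^{-\kappa}$, since $1-p\ge4^{-p}$ for $0\le p\le1/2$.
\end{proof}

\begin{proof}[Proof of Corollaries~$\ref{c:DRR}$ and~$\ref{c:GRR}$]
Take $\Omega=H=R$, so that $m=1$ and $\ell=\log n$. For digraphs, use the colours $C_x:=\{(v,xv)\mid v\in R\}$, with $s=1$. A permutation $g$ preserves $C_x$ exactly when it commutes with left multiplication by $x$. The elements $x$ with this property form a subgroup, which is proper if $g\notin R$. So $\kappa$ is at least the minimum in Corollary~\ref{c:DRR}. For the last statement there, take $p_x=1/2$ on $X$ and $p_x=0$ elsewhere.

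For graphs, use the colours $C_x\cup C_{x^{-1}}$ with $x\in X$, each with probability $1/2$. Then $s=2$ and $\kappa=k/2$.
\end{proof}

\section{A route to the proof of Theorem~\ref{t:simple}}

From now on all graphs are undirected, and we identify a colour with the set $\{x,x^{-1}\}$ that defines it.

\begin{lemma}\label{l:class}
Let $R$ be a non-abelian simple group that is not alternating, and put $\ell:=\log|R|$. Let $\mathcal O$ be an orbit of $R$, acting by conjugation, on the colours $\{x,x^{-1}\}$ with $x\ne1$. Every $g\in\Sym(R)\setminus R$ fails to preserve at least $|\mathcal O|/(2\ell)$ colours in $\mathcal O$.
\end{lemma}
\begin{proof}
Suppose not, and choose a minimal overgroup $G$ of $R$ in $\langle R,g\rangle$. The set $\mathcal Y$ of colours in $\mathcal O$ not preserved by $G$ satisfies $|\mathcal Y|<|\mathcal O|/(2\ell)$. For $r\in R$, let $G^{(r)}$ denote the conjugate of $G$ by the permutation $v\mapsto r^{-1}vr$. It contains $R$ and preserves the colours in $\mathcal O\setminus\mathcal Y^r$.

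A proper subgroup of $R$ has a set of at most $\ell$ conjugates with trivial intersection, so it omits at least $|\mathcal O|/\ell$ members of $\mathcal O$. Hence the colours in $\mathcal O\setminus(\mathcal Y\cup\mathcal Y^r)$ define a connected graph. These colours are preserved by $D_r:=\langle G,G^{(r)}\rangle$. An element of odd order in $D_r$ that fixes a vertex fixes all its neighbours, and is therefore trivial. So $|D_r:R|$ and $|G:R|$ are powers of $2$.

Suppose that $R\unlhd G$. A non-identity element of $G$ fixing $1$ is then an automorphism $\alpha$ of $R$ that fixes each member of $\mathcal O\setminus\mathcal Y$. In particular $\alpha$ permutes $\mathcal O$. Its commutator with a suitable inner automorphism is a non-identity inner automorphism moving at most $2|\mathcal Y|<|\mathcal O|/\ell$ members of $\mathcal O$. At most $\ell$ conjugates of this commutator suffice to generate the inner automorphism group. So $R$ normalises some $\{x,x^{-1}\}$ with $x\ne1$, a contradiction.

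Thus $R$ is core-free, and $G=NR$ for a minimal normal subgroup $N$ of $G$. If $R\le N$, then $G$ is simple. By Guralnick's classification of subgroups of prime power index in simple groups~\cite{Gur}, a proper non-abelian simple subgroup of index $2^a$ occurs only as $\Alt(2^a-1)<\Alt(2^a)$. This is excluded, so $N\cap R=1$ and $N$ is a $2$-group.

Let $P$ be a Sylow $2$-subgroup of $D_r$ containing $N$. As $D_r=RP$ and $R$ normalises $N$, the normal closure of $N$ in $D_r$ lies in $P$. Hence $N\le O_2(D_r)$, and similarly $N^{(r)}\le O_2(D_r)$. A block of imprimitivity containing $1$ is a subgroup of $R$. So the orbit $U:=1^N$ is a non-trivial $2$-subgroup of $R$, and both $U$ and $r^{-1}Ur$ lie in the $2$-subgroup $1^{O_2(D_r)}$. Since this holds for every $r\in R$, the Baer--Suzuki theorem gives $U\le O_2(R)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:simple}$]
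Summing Lemma~\ref{l:class} over the orbits of colours in $X$, we obtain $k\ge|X|/(4\log|R|)$ in Corollary~\ref{c:GRR}. By Fact~\eqref{f:3}, applied to a centraliser, $|X|\ge2^{c\sqrt{\log|R|}}$ for an absolute constant $c>0$. Hence $(\log|R|)^5=o(k)$, and the theorem follows.
\end{proof}

\section{A route to the proof of Theorem~\ref{t:bip}}

Let $|R:M|=2$ and $X:=R\setminus M$. Any subset containing more than half of $X$ generates $R$. We start from a classical observation.

\begin{lemma}\label{l:34}
Let $Z\le M$.
\begin{enumerate}
\item If $Z\unlhd R$ and more than $3/4$ of the elements of $X$ have the same square modulo $Z$, then $M/Z$ is abelian and is inverted by each element of $X$.
\item If an automorphism $\varphi$ of $R$ inverts more than $3/4$ of a coset $yZ$, then $Z$ is abelian and $\varphi$ inverts every element of $yZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a homomorphism from a finite group $V$ into an overgroup of $V$ inverts a set $I$ of more than $3|V|/4$ elements. Each $u\in I$ commutes with $I\cap u^{-1}I$, which is more than half of $V$. So $I$ is central, $V$ is abelian, and the inverted elements form a subgroup, which must be $V$.

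For (1), choose $y$ with the given square and apply this to conjugation by $y$ on $M/Z$. For (2), choose the representative $y$ to be inverted, and apply it to $z\mapsto y^{-1}z^\varphi y$.
\end{proof}

\begin{lemma}\label{l:bip}
Suppose that $M$ is non-abelian. Let $G$ be a minimal overgroup of $R$, and let $Y$ be the set of elements of $X$ whose colour is preserved by $G$. If $|X\setminus Y|<|X|/20$, then some non-identity automorphism of $R$ fixes or inverts each element of $X$.
\end{lemma}
\begin{proof}
Let $A$ be the stabiliser of the vertex $1$ in $G$. For $a\in A$ we write $v^a$ for the image of the vertex $v$. The graph $\Cay(R,Y)$ is connected, so $A$ preserves $M$ and $X$. Moreover $y^a\in\{y,y^{-1}\}$ for $y\in Y$.

Let $u\in M$ and $y\in Y\cap Yu$. For fixed $u$, this covers more than $9/10$ of $X$. The colour of the edge $\{u,y\}$ is preserved, so $y^a(u^a)^{-1}\in\{yu^{-1},uy^{-1}\}$. This gives
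\begin{align}
u^a=u\ \text{ and }\ y^a\ne y&\quad\Longrightarrow\quad y^{-1}uy=u^{-1},\label{e:r1}\\
u^a\ne u\ \text{ and }\ y^a=y&\quad\Longrightarrow\quad(yu^{-1})^2=u^au^{-1}.\label{e:r2}
\end{align}

\smallskip
\noindent\textsc{Claim 1: }$A$ is an elementary abelian $2$-group.
\smallskip

It suffices to show that $A$ is faithful on $Y$. If $a\in A$ fixes $Y$ pointwise, then it fixes $M$ pointwise, by~\eqref{e:r2} and Lemma~\ref{l:34}(1) with $Z=1$. For $y\in Y$, its conjugate $v\mapsto(vy)^ay^{-1}$ lies in $A$ and fixes $X$ pointwise. By the same argument this conjugate also fixes $M$ pointwise. Hence $a=1$.

\smallskip
\noindent\textsc{Claim 2: }$|A|=2$.
\smallskip

The elements of $A$ represent the right cosets of $R$ in $G$. Define an action of $R$ on the set $A$ by $Rar=R(a\circ r)$. Its kernel $K$ is the core of $R$ in $G$.

Let $y\in Y$. The stabiliser $A_y$ of the vertex $y$ has index at most $2$ in $A$. It is the pointwise stabiliser of $\langle y\rangle$, which is a monochromatic cycle or edge, and so it is normalised by $y$. Therefore
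\[
b\circ y=y^{-1}by\quad\text{and}\quad(ab)\circ y=(a\circ y)(b\circ y)\qquad(a\in A,\ b\in A_y).
\]
Since $A$ is elementary abelian and $|A:A_y|\le2$, it follows that $y$ acts as an automorphism of $A$, and that $[A,y]:=\{a^{-1}(a\circ y)\mid a\in A\}$ lies in $A_y$. As $Y$ generates $R$, the group $A$ is an $\mathbb F_2R$-module. It is irreducible, because a submodule $B$ gives a subgroup $RB$. On the cosets of $R$, the group $G$ is thus affine with translation group $A$. Hence $AK\unlhd G$, and the orbits of $AK$ on the vertices are the cosets of $K$.

Suppose that $|A|\ge4$, so that $[A,R]=A$. Let $L$ be the set of vertices fixed by $A$. It is a proper subgroup of $R$, namely the normaliser of $A$ in $R$. If $y\in Y\setminus L$, then $A_y\ne1$ fixes $L\cup Ly$ pointwise. Hence $|R:L|\ge3$ and $|X\cap L|\le|X|/3$. Put $Z:=L\cap M$ and $K_0:=K\cap M$. The subgroup $K_0$ is normal in $G$, as $G$ preserves the bipartition.

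We show that $K_0\le Z$. Call a coset $yK_0\subseteq X$ good if more than half of it lies in $Y$. The subgroup $[A,y]$ depends only on the coset, and fixes each of its vertices that lies in $Y$. Since $(vk)^a=v^a(a^{-1}ka)$ for $k\in K_0$, the fixed vertices of $a\in A$ in this coset, if any, form a coset of $\C_{K_0}(a)$. So $[A,y]$ centralises $K_0$ whenever $yK_0$ is good. The good cosets cover more than $9/10$ of $X$ and generate $R$. The corresponding subgroups $[A,y]$ therefore generate $[A,R]=A$. Thus $A$ centralises $K_0$, that is, $K_0\le Z$.

Let $z\in Z$. By~\eqref{e:r1}, every element of $(Y\cap Yz)\setminus L$ inverts $z$ by conjugation. These elements make up more than $9/10-1/3>1/2$ of $X$, and they lie in one coset of $\C_M(z)$. So $Z\le\Z(M)$, every element of $X$ inverts $Z$, and $Z\unlhd R$.

Next, $y^2\in Z$ for every $y\in Y$. This is clear if $y\in L$. Otherwise $y$ and $y^{-1}$ lie in one $A$-orbit, hence in one coset of $K$, and $y^2\in K_0$. By Lemma~\ref{l:34}(1), $M/Z$ is abelian and is inverted by the elements of $X$. Hence $M$ is nilpotent of class $2$, and the elements of $X$ centralise $M'$. They also invert $M'\le Z$, so $M'$ is a $2$-group. Thus the Sylow subgroups of $M$ of odd order are abelian. Its Sylow $2$-subgroup is normal in $R$, so it acts trivially on the irreducible module $A$ and lies in $K_0\le\Z(M)$. Then $M$ is abelian. This contradiction proves the claim.

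\smallskip
By Claim~2, $R\unlhd G$, and the non-identity element $\varphi$ of $A$ is an automorphism of $R$ fixing or inverting each element of $Y$. If $\varphi$ fixed at most $1/5$ of $X$, it would invert more than $3/4$ of $X$, and $M$ would be abelian by Lemma~\ref{l:34}(2). So the fixed elements of $X$ form a coset of $\C_M(\varphi)$, and this subgroup has index at most $4$ in $M$. In each of its other cosets in $X$, more than $4/5$ of the elements lie in $Y$ and are inverted. By Lemma~\ref{l:34}(2), all elements of these cosets are inverted.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:bip}$]
A proper subgroup of $R$ omits at least $n/4$ elements of $X$, so (1) follows from Corollary~\ref{c:DRR}.

For (2), by Theorem~\ref{t:main} it suffices to show that each $g\in\Sym(R)\setminus R$ fails to preserve at least $n/80$ colours in $X$. If $M$ is non-abelian, apply Lemma~\ref{l:bip} to a minimal overgroup of $R$ in $\langle R,g\rangle$. If $M$ is abelian, then by~\cite[Theorem~1.1(1)]{DFS} the hypothesis forces $R$ to be generalised dihedral on $M$. So $X$ consists of involutions. As in the proof of Corollary~\ref{c:DRR}, those whose colour is preserved by $g$ lie in a proper subgroup, and at least $n/4$ colours are not preserved.
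\end{proof}

\begin{thebibliography}{99}
\bibitem{Babai}L.~Babai, Finite digraphs with given regular automorphism groups, \textit{Period. Math. Hungar.} \textbf{11} (1980), 257--270.
\bibitem{BG}L.~Babai, C.~D.~Godsil, On the automorphism groups of almost all Cayley graphs, \textit{European J. Combin.} \textbf{3} (1982), 9--15.
\bibitem{DM}J.~D.~Dixon, B.~Mortimer, \textit{Permutation Groups}, Springer, New York, 1996.
\bibitem{DFS}J.-L.~Du, Y.-Q.~Feng, P.~Spiga, A conjecture on bipartite graphical regular representations, arXiv:2001.03918.
\bibitem{GSX}Y.~Gan, P.~Spiga, B.~Xia, Asymptotic enumeration of Haar graphical representations, arXiv:2405.09192.
\bibitem{Godsil}C.~D.~Godsil, GRRs for nonsolvable groups, in: \textit{Algebraic Methods in Graph Theory} (Szeged, 1978), North-Holland, Amsterdam, 1981, 221--239.
\bibitem{Gur}R.~M.~Guralnick, Subgroups of prime power index in a simple group, \textit{J. Algebra} \textbf{81} (1983), 304--311.
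\bibitem{HKMM}A.~Hujdurovi\'c, K.~Kutnar, D.~W.~Morris, J.~Morris, On colour-preserving automorphisms of Cayley graphs, \textit{Ars Math. Contemp.} \textbf{11} (2016), 189--213.
\bibitem{Isaacs}I.~M.~Isaacs, \textit{Character Theory of Finite Groups}, Academic Press, New York, 1976.
\bibitem{LS}P.-H.~Leemann, M.~de la Salle, Cayley graphs with few automorphisms, arXiv:1812.02199.
\bibitem{Lub}A.~Lubotzky, Enumerating boundedly generated finite groups, \textit{J. Algebra} \textbf{238} (2001), 194--199.
\bibitem{Maroti}A.~Mar\'oti, On the orders of primitive groups, \textit{J. Algebra} \textbf{258} (2002), 631--640.
\bibitem{MS}J.~Morris, P.~Spiga, Asymptotic enumeration of Cayley digraphs, \textit{Israel J. Math.} \textbf{242} (2021), 401--459.
\bibitem{Spiga}P.~Spiga, Finite transitive groups having many suborbits of cardinality at most two and an application to the enumeration of Cayley graphs, arXiv:2109.13882.
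\bibitem{SX}N.~Su, B.~Xia, Almost all vertex-transitive graphs and digraphs are Cayley, arXiv:2611.23641.
\bibitem{XZ}B.~Xia, S.~Zheng, Asymptotic enumeration of graphical regular representations, \textit{Proc. Lond. Math. Soc.} \textbf{127} (2023), 1424--1450.
\end{thebibliography}
\end{document}
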